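\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\Var}{\operatorname{Var}}

\title{Stable fluctuations of spin glass free energies and\\
weighted maximum cuts on scale-free random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limit law of the free energy of Ising spin glasses and Potts
antiferromagnets on rank-one random graphs whose degrees have infinite
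variance. When the vertex weights are attracted to a stable law of index
$\alpha\in(1,2]$, the centered free energy is asymptotically a positive
multiple of the centered total weight, and so has an $\alpha$-stable limit.
This holds at every density and every positive temperature, with no assumption
of replica symmetry and no perturbation of the Hamiltonian. For continuous
couplings, such as Gaussian or exponential ones, it also holds for the ground
state energy and the weighted maximum cut. The main step shows that inserting
a vertex of large weight raises the free energy by a deterministic multiple of
that weight.
\end{abstract}

\section{Introduction}

Let $W_1,\dots,W_n$ be positive random weights. Let $G_n$ be the multigraph on
$\{1,\dots,n\}$ in which, given the weights, the numbers of edges between
distinct vertices $u,v$ are independent Poisson variables with means
\begin{equation}\label{rule}
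W_uW_v/n .
\end{equation}
This is the Poisson version of the rank-one model of Bollob\'as, Janson and
Riordan \cite{BJR}. Each edge $e$ carries a real coupling $J_e$. For an integer
$q\ge2$, a configuration $\sigma\in\{1,\dots,q\}^n$ and an inverse temperature
$\beta\in(0,\infty]$, put
\begin{equation}\label{model}
H_{G_n}(\sigma)=\sum_{e=uv}J_e\ind_{\{\sigma_u\ne\sigma_v\}},\qquad
F_n=\frac1\beta\log\Bigl(q^{-n}\sum_\sigma e^{\beta H_{G_n}(\sigma)}\Bigr),
\end{equation}
with $F_n=\max_\sigma H_{G_n}(\sigma)$ if $\beta=\infty$. We work under the
following assumption.

\begin{assumption}\label{hyp}\leavevmode
\begin{enumerate}
\item[(i)] The weights $W,W_1,W_2,\dots$ are i.i.d.\ with law $\mu$ on
$(0,\infty)$, mean $m$ and infinite variance. The law $\mu$ is in the domain
of attraction of a stable law of index $\alpha\in(1,2]$.
\item[(ii)] Given the weighted graph, the couplings are independent copies of
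a variable $J$ with $0<\E J^2<\infty$. Either $J\ge0$, or $q=2$ and $J$ is
symmetric.
\item[(iii)] If $\beta=\infty$, the law of $J$ has no atoms and its support is
an interval containing $0$.
\end{enumerate}
\end{assumption}

The first case in (ii) is the Potts antiferromagnet, for which $F_n$ at
$\beta=\infty$ is the maximum weight of a $q$-cut. The second is the Ising spin
glass, or Viana--Bray model. Assumption~\ref{hyp}(i) has the following
classical consequences; see Feller \cite{Feller}, Section XVII.5.
\begin{itemize}
\item Choose $a_n$ with $n\Prob(W>a_n)\to1$ if $\alpha<2$, and with
$n\E[W^2;W\le a_n]\sim a_n^2$ if $\alpha=2$. Then $a_n$ is regularly varying
with index $1/\alpha$ and
\begin{equation}\label{gclt}
a_n^{-1}\sum_{i=1}^n(W_i-m)\Rightarrow\Lambda .
\end{equation}
Here $\Lambda$ is standard normal if $\alpha=2$, and otherwise
\[
\log\E e^{it\Lambda}
=\int_0^\infty(e^{itx}-1-itx)\,\alpha x^{-\alpha-1}\,\dd x .
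\]
\item We have $\sqrt n=o(a_n)$, $a_n=o(n)$ and, for every $\theta>0$,
\begin{equation}\label{tails}
n\E[W^2;W\le a_n]=O(a_n^2),\quad n\E[W;W>a_n]=O(a_n),\quad
n\E[W;W>\theta n]=o(a_n).
\end{equation}
The last relation holds because $\E W^p<\infty$ for $p<\alpha$, and
$2-p<1/\alpha$ for $p$ close to $\alpha$.
\end{itemize}

The first order behavior of such free energies is well studied. The
interpolation method of Franz and Leone \cite{FL} and Guerra and Toninelli
\cite{GT} was used by Bayati, Gamarnik and Tetali \cite{BGT} to prove
convergence of the free energy per vertex on Erd\H os--R\'enyi and regular
graphs. Salez \cite{Salez} extended this to all degree distributions with
finite mean. Dommers, Giardin\`a and van der Hofstad \cite{DGH} computed the
limit for the Ising ferromagnet with infinite variance degrees. The
M\'ezard--Parisi formula for the limit has recently been proved for Poisson
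diluted models; see OpenAI \cite{OAI} and Panchenko \cite{P26a,P26b}.

Less is known about fluctuations. On Erd\H os--R\'enyi graphs, Guerra and
Toninelli \cite{GT} treat the spin glass at high temperature, Cao \cite{Cao}
proves central limit theorems for replica symmetric optimization problems, and
Coja-Oghlan \textit{et al.} \cite{CKRZZ} find the limit law for the Ising
ferromagnet. These arguments use a description of the Gibbs measure, or of the
optimizer, by recursions on a tree. No such description is known for
\eqref{model} under Assumption~\ref{hyp}. Indeed, for $\alpha<2$ the spin glass
is predicted to be in its glassy phase at every finite temperature, see Kim
\textit{et al.} \cite{KRKK}. To our knowledge, the limit law of $F_n$ was not
known for any value of $\beta$.

We prove that $(F_n-\E F_n)/a_n\Rightarrow\gamma\Lambda$ for a constant
$\gamma>0$, in the whole range of Assumption~\ref{hyp}. One route to stable
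limits for nonlinear functionals is to replace the effect of a single large
mark by its size times an ergodic mean. See Roueff, Samorodnitsky and Soulier
\cite{RSS}, Lemma~3, where the mean comes from regeneration. Here a large mark
is a vertex of weight $M$ with $1\ll M\ll n$. Its effect is too small to be
seen in the limit of $F_n/n$, yet it may rearrange the whole configuration. We
compare this vertex with $M/x$ vertices of fixed weight $x$, prove a law of
large numbers for their joint effect, and show that forcing them to share one
spin costs little when $x$ is large.

\section{Notation and preliminary results}

This section states four lemmas, which are proved in Section~\ref{proofs}.
Assumption~\ref{hyp} is in force throughout.

A \emph{system} $G$ is a finite loopless multigraph with vertex weights
$w_v\ge0$ and edge couplings, in which some vertices may be \emph{frozen} to a
prescribed spin. The other vertices are \emph{free}. Its total weight is
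$L(G)$, and $H_G$ is defined as in \eqref{model}. For a function $H$ of the free
spins, $\cF(H)$ is $\beta^{-1}$ times the logarithm of the uniform average of
$e^{\beta H}$, or $\max H$ if $\beta=\infty$. We write $F(G)=\cF(H_G)$, so that
isolated vertices do not affect $F$. The Gibbs average for $H$ is
$\langle\cdot\rangle_H$, and $\langle\cdot\rangle_G$ is that for $H_G$. If
$\beta=\infty$, it is the uniform average over the maximizers. For all $\beta$,
\begin{equation}\label{basic}
\langle A\rangle_H\le\cF(H+A)-\cF(H),\qquad
|\cF(H+A)-\cF(H)|\le\|A\|_\infty .
\end{equation}

Let $f$ be an integrable functional of a Poisson process with finite intensity
measure $\lambda$, and let $D_xf$ be its change when a point $x$ is added. Then
\begin{equation}\label{poincare}
\Var f\le\int\E(D_xf)^2\,\lambda(\dd x),\qquad
\E|f-\E f|\le2\int\E|D_xf|\,\lambda(\dd x).
\end{equation}
The first bound is the Poincar\'e inequality, see Last and Penrose \cite{LP},
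Chapter~18. For the second, give independent uniform times to the points of two
independent copies of the process. At these times remove the points of the
first copy and insert those of the second, and sum the absolute jumps of $f$ by
the Mecke formula (\cite{LP}, Chapter~4).

A \emph{piece} $P$ is a finite set of free vertices with nonnegative weights,
together with a real function $B_P$ of their spins. Let $w(P)$ be its total
weight and $|P|=w(P)+\|B_P\|_\infty$. We consider finite measures $\Pi$ on
pieces under which $|P|$ is integrable, and square integrable over the pieces
with more than one vertex. For $t>0$, take a Poisson collection of disjoint
pieces with intensity $t\Pi$. Join each pair of distinct vertices $u,v$ by a
Poisson number of edges with mean $w_uw_v/t$, with i.i.d.\ couplings. Call the
resulting graph $G$, and set $F_t(\Pi)=\cF(H_G+\sum_PB_P)$. The next lemma is a
version of the interpolation bounds of \cite{FL,GT,BGT} and of the concavity
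found in \cite{Salez}.

\begin{lemma}\label{lem:interp}
As $t\to\infty$, $F_t(\Pi)/t$ converges in $L^1$ to a constant $p(\Pi)$. If
$\int w(P)\,\dd\Pi=\int w(P)\,\dd\Pi'$, then
\[
p(\Pi)+p(\Pi')\le2\,p\bigl(\tfrac12(\Pi+\Pi')\bigr).
\]
\end{lemma}

Let $G_n^\circ$ be defined like $G_n$, except that the weights form a Poisson
process with intensity $n\mu$. Its vertices are called \emph{ordinary}.
\emph{Adding} a vertex of weight $x$ to a system means joining it to each
present vertex $v$ by an independent Poisson number of edges with mean
$xw_v/n$, with fresh couplings. We write $G\oplus x^N$ for $G$ with $N$ free
vertices of weight $x$ added, and $G\oplus x$ if $N=1$. A sequence $(\cG_n)$ is
\emph{admissible} if $\cG_n$ is obtained from $G_n^\circ$ by adding a
deterministic finite list of \emph{extra} vertices, free or frozen, of total
weight $o(n)$. In this case $L(\cG_n)/n\to m$ in $L^1$, and the expected number
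of edges at extra vertices is $o(n)$.

The ball of radius $r\ge1$ around a vertex $o$ consists of $o$ and the edges
having an endpoint at distance less than $r$ from $o$. A \emph{local function}
$\phi(G,o,\sigma)\in[-1,1]$ is a measurable, isomorphism invariant function of
this rooted ball with its weights, couplings and spins, for some fixed $r$. If
$\beta=\infty$, we also require that the spins enter only through the
indicators $\ind_{\{\sigma_u\ne\sigma_v\}}$ of at most $R$ edges $uv$ of the
ball. Here $R$ is fixed, and these edges are selected without looking at
couplings or spins.

\begin{lemma}\label{lem:local}
For every local function $\phi$ there is a constant $a(\phi)$ such that, for
every admissible sequence,
\[
\frac1n\sum_{o\ \mathrm{ordinary}}
\langle\phi(\cG_n,o,\sigma)\rangle_{\cG_n}\to a(\phi)\qquad\text{in }L^1 .
\]
\end{lemma}

The proof plays convexity against a one-sided bound on a second difference, as
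in Panchenko's proof that the Parisi formula is differentiable \cite{P08}.

The change in free energy caused by a new vertex, which is the increment of the
cavity scheme of Aizenman, Sims and Starr \cite{ASS}, is not a local function.
However, the graph contains paths of vertices of degree two of every length,
and these act as edges of infinitely many different strengths. At zero
temperature the continuous couplings play the same role. This is enough to
recover the increments from Lemma~\ref{lem:local}.

\begin{lemma}\label{lem:batch}
For every $x>0$ there is a constant $\psi(x)$ such that, for every admissible
sequence and all integers $N=N_n\to\infty$ with $N=o(n)$,
\[
\E\bigl|F(\cG_n\oplus x^N)-F(\cG_n)-N\psi(x)\bigr|=o(N).
\]
\end{lemma}

The last lemma describes the effect of one vertex of large weight. Put
$f_\beta(y)=\beta^{-1}\log\{(1+(q-1)e^{\beta y})/q\}$ and
$f_\infty(y)=\max(y,0)$.

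\begin{lemma}\label{lem:hub}
The limit $\gamma=\lim_{x\to\infty}\psi(x)/x$ exists and is finite. If
$M=M_n\to\infty$ and $M=o(n)$, then
\begin{equation}\label{hub}
\E\bigl|F(G_n^\circ\oplus M)-F(G_n^\circ)-\gamma M\bigr|=o(M).
\end{equation}
Moreover,
\begin{equation}\label{positive}
\gamma\ge(1-1/q)\,m\,\E J
+\E[We^{-mW}]\;\E[f_\beta(J)-(1-1/q)J]>0 .
\end{equation}
\end{lemma}

\section{Main result}

The weights are the only source of randomness that is visible on the scale
$a_n$.

\begin{theorem}\label{thm}
Under Assumption~\ref{hyp}, with $\gamma>0$ as in Lemma~\ref{lem:hub},
\begin{equation}\label{main}
\E\Bigl|F_n-\E F_n-\gamma\sum_{i=1}^n(W_i-m)\Bigr|=o(a_n).
\end{equation}
In particular, $(F_n-\E F_n)/a_n\Rightarrow\gamma\Lambda$, with $\Lambda$ as in
\eqref{gclt}.
\end{theorem}

\begin{remark}
Since \eqref{main} is an approximation in $L^1$, it gives joint convergence for
any finite family of temperatures, values of $q$ and coupling laws on the same
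graph. All the limits are multiples of one variable $\Lambda$. It also shows
that resampling all edges and couplings, while keeping the weights, changes
$F_n$ by $o(a_n)$ in $L^1$.
\end{remark}

\begin{remark}
If $\Prob(W>x)\sim cx^{-\alpha}$, the degrees follow a power law with exponent
$\alpha+1$. For exponents in $(2,3)$ the fluctuations are of order
$n^{1/\alpha}$ and the limit is stable and totally skewed to the right. For the
exponent $3$ they are Gaussian, of order $\sqrt{n\log n}$.
\end{remark}

\section{An application: Weighted maximum cuts of simple graphs}

Let $\widehat G_n$ be the simple graph in which, given the weights, $u$ and $v$
are joined independently with probability $\pi(W_uW_v/n)$. Here $\pi(y)$ is one
of $\min(y,1)$, $1-e^{-y}$ and $y/(1+y)$. Give its edges i.i.d.\ couplings, let
$\widehat F_n=F(\widehat G_n)$, and let $\widehat E_n$ be its number of edges.

\begin{corollary}\label{cor}
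Under Assumption~\ref{hyp},
\[
a_n^{-1}\bigl(\widehat F_n-\E\widehat F_n,\;
\widehat E_n-\E\widehat E_n\bigr)\Rightarrow(\gamma\Lambda,\,m\Lambda).
\]
This applies in particular to the maximum weight of a $q$-cut of
$\widehat G_n$, for every $q\ge2$, when the edge weights are exponential or
uniform on $[0,1]$.
\end{corollary}

Thus the fluctuation of the maximum cut is, to leading order, $\gamma/m$ times
that of the number of edges. The same is true for the ground state energy of
the spin glass with Gaussian couplings.

\begin{remark}
The couplings $J\equiv1$ and $J=\pm1$ are covered at every positive
temperature, but Assumption~\ref{hyp}(iii) excludes them at zero temperature.
We therefore do not obtain the limit law of the unweighted maximum cut. We also
have no closed formula for $\gamma$.
\end{remark}

\section{Proofs}\label{proofs}

Unless stated otherwise, $C$ denotes a constant depending only on $\mu$, $q$,
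$\beta$ and the law of $J$.

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
In this proof constants may also depend on the measures on pieces. Let
$\beta<\infty$. For any Hamiltonian, inserting an edge $uv$ with a fresh
coupling changes the free energy on average by
\begin{equation}\label{psd}
\beta^{-1}\E_J\log\bigl\langle
e^{\beta J\ind_{\{\sigma_u\ne\sigma_v\}}}\bigr\rangle=\kappa-Q_{uv},
\end{equation}
where $\kappa\in[0,\E|J|]$ is a constant and $Q$ is positive semidefinite.
Indeed, if $J\ge0$, expanding the logarithm gives
\[
\kappa=\E J,\qquad
Q_{uv}=\sum_{k\ge1}\frac{\E(1-e^{-\beta J})^k}{\beta k}
\langle\ind_{\{\sigma_u=\sigma_v\}}\rangle^k .
\]
In the symmetric case, with the spins written as $\pm1$, it gives
\[
\kappa=\beta^{-1}\E\log\cosh(\beta J/2),\qquad
Q_{uv}=\sum_{k\ge1}\frac{\E\tanh^{2k}(\beta J/2)}{2\beta k}
\langle\sigma_u\sigma_v\rangle^{2k}.
\]
Entrywise powers of positive semidefinite matrices are positive semidefinite,
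which proves the claim. For $u=v$ both sides of \eqref{psd} vanish.

Take independent collections of pieces with intensities $t_i\Pi_i$,
$1\le i\le k$, where $|P|$ is bounded under each $\Pi_i$. Let $V_i$ be their
vertex sets, $L_i$ their total weights, and $t=\sum t_i$. Condition on the
pieces, and interpolate linearly from the edge means of the $k$ separate
systems to the means $w_uw_v/t$. The matrix
\[
b_{uv}=w_uw_v\Bigl(\sum_it_i^{-1}\ind_{\{u,v\in V_i\}}-t^{-1}\Bigr)
\]
is positive semidefinite by the Cauchy--Schwarz inequality. So the derivative
of the expected free energy along the interpolation is
\[
-\frac12\sum_{u,v}b_{uv}(\kappa-\E Q_{uv})
\ge-\frac\kappa2\Bigl(\sum_i\frac{L_i^2}{t_i}
-\frac{(\sum_iL_i)^2}{t}\Bigr).
\]
Put $m_i=\int w(P)\,\dd\Pi_i$ and $\bar m=\sum t_im_i/t$. Averaging over the
pieces, we get
\begin{equation}\label{super}
\sum_i\E F_{t_i}(\Pi_i)\le\E F_t\Bigl(\sum_i\frac{t_i}t\Pi_i\Bigr)
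+\E|J|\sum_i\Bigl\{t_i(m_i-\bar m)^2+\int w(P)^2\,\dd\Pi_i\Bigr\}.
\end{equation}
Letting $\beta\to\infty$ extends \eqref{super} to $\beta=\infty$.

Suppose that $|P|$ is bounded under $\Pi$. Then $|\E F_t(\Pi)|\le Ct$ for
$t\ge1$. Fix $t_0\ge1$, and split a large $t$ into parts equal to $t_0$ and one
part in $[t_0,2t_0]$. By \eqref{super},
\[
\liminf_{t\to\infty}\E F_t(\Pi)/t\ge(\E F_{t_0}(\Pi)-C)/t_0 .
\]
Hence $\E F_t(\Pi)/t$ converges. Applying \eqref{poincare} first to the edges
and then to the pieces gives $\Var F_t(\Pi)=O(t)$, so $F_t(\Pi)/t$ converges
in $L^1$.

In general, let $\Pi^K$ be the restriction of $\Pi$ to $\{|P|\le K\}$. Deleting
the larger pieces and their edges gives, by \eqref{basic},
\[
\E|F_t(\Pi)-F_t(\Pi^K)|\le Ct\int_{|P|>K}|P|\,\dd\Pi+C/t .
\]
Thus $F_t(\Pi)/t$ converges in $L^1$ to $p(\Pi)=\lim_Kp(\Pi^K)$. For the
inequality, apply \eqref{super} to $\Pi^K$ and $(\Pi')^K$ with $t_1=t_2$. Then
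let $t\to\infty$ and $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $\phi$ have radius $r$, and fix $s,\varepsilon\in(0,1)$.

\emph{Step} 1. We extract a sparse forest from $G_n^\circ$. Choose
$K_0\le\dots\le K_r$ successively so that $\Prob(W>K_0)\le\varepsilon$ and
\[
K_0\prod_{i=1}^j(mK_i)\cdot\E[W;W>K_{j+1}]\le\varepsilon/r,
\qquad0\le j<r .
\]
Mark the ordinary vertices independently with a probability $\delta$, to be
chosen below. Let $A_0$ be the set of marked vertices of weight at most $K_0$.
For $j<r$, let $A_{j+1}$ consist of the ordinary vertices outside
$A_0\cup\dots\cup A_j$ that have weight at most $K_{j+1}$ and an edge to $A_j$.
Each of them selects one such edge uniformly at random. The selected edges form
disjoint rooted trees $T_o$, $o\in A_0$.

Let $nu_j$ be the total weight of $A_j$, and define
\begin{equation}\label{rho}
\rho_0(w)=1-\delta\ind_{\{w\le K_0\}},\qquad
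\rho_{j+1}(w)=\rho_j(w)\exp\bigl(-wu_j\ind_{\{w\le K_{j+1}\}}\bigr).
\end{equation}
Condition on the forest up to generation $j$. By Poisson thinning and
induction, the weights of the remaining ordinary vertices form a Poisson
process with intensity $n\rho_j\mu$. The edges among these vertices and $A_j$
have not been examined, so they still follow the rule \eqref{rule}. The
children of the vertices $v\in A_j$ then form independent Poisson processes
with intensities
\begin{equation}\label{children}
w_v\,\rho_j(w)\,\frac{1-e^{-wu_j}}{u_j}\,\ind_{\{w\le K_{j+1}\}}\,\mu(\dd w)
\le w_v\,w\,\ind_{\{w\le K_{j+1}\}}\,\mu(\dd w).
\end{equation}
It follows that $\E u_j\le\delta K_0\prod_{i=1}^j(mK_i)$ and
$\E u_j^2\le C'(\delta^2+1/n)$, where $C'$ depends on the $K_i$ but not on
$\delta$.

Delete every edge of $G_n^\circ$ that is not in the forest and has an endpoint
in some $A_j$ with $j<r$. Take the least such $j$. The edge lies inside $A_j$,
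or leads to a remaining vertex of weight above $K_{j+1}$, or is an unselected
edge to $A_{j+1}$. The conditional mean numbers of edges of these three kinds
are at most
\[
nu_j^2/2,\qquad nu_j\E[W;W>K_{j+1}],\qquad nK_{j+1}^2u_j^2/2 .
\]
We fix $\delta$ so small that the expected number of deleted edges is at most
$2\varepsilon\delta n+O(1)$. Delete also all edges of $\cG_n$ at extra vertices.
Let $H^-$ be the Hamiltonian of what is left, and put
$\Phi(\sigma)=\sum_{o\in A_0}\phi(T_o,o,\sigma)$. If no deleted edge touches
$T_o$, then $T_o$ is the ball of radius $r$ around $o$ in $\cG_n$. An edge
touches at most two trees. Therefore
\begin{equation}\label{edit}
\E\|H_{\cG_n}-H^-\|_\infty
+\E\Bigl\|\Phi-\sum_{o\ \mathrm{marked}}\phi(\cG_n,o,\cdot)\Bigr\|_\infty
\le C\varepsilon\delta n+o(n).
\end{equation}

\emph{Step} 2. For $y\in\{-s,0,s\}$, we construct a measure $\Pi_y$ on pieces,
depending neither on $n$ nor on the extra vertices, such that
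\begin{equation}\label{pieces}
n^{-1}\cF(H^-+y\Phi)\to p(\Pi_y)\qquad\text{in }L^1 .
\end{equation}
View $T_o$ as a piece with function $H_{T_o}+y\phi(T_o,o,\cdot)$. In this piece
the vertices of generation $r$ keep their weights and the others get weight
zero, while $\phi$ is still evaluated with the original weights. View each
ordinary vertex outside the forest as a piece with function zero. Given these
pieces, the other edges of $H^-$ are independent Poisson with means $w_uw_v/n$.

By \eqref{rho}, \eqref{children} and Chebyshev's inequality, induction on $j$
shows that $u_j$ converges in probability to a constant $\bar u_j$. Define
$\bar\rho_j$ by \eqref{rho} with $\bar u_j$ in place of $u_j$. Let $\Pi_y$ be
the sum of two measures. The first gives single vertices with intensity
$\bar\rho_r\mu$. The second gives branching trees of depth at most $r$, with
root intensity $\delta\ind_{\{w\le K_0\}}\mu$, offspring intensities
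\eqref{children} computed from $\bar u_j,\bar\rho_j$, and i.i.d.\ couplings.
These measures meet the integrability conditions of Lemma~\ref{lem:interp},
and $\int w(P)\,\dd\Pi_y$ does not depend on $y$.

Couple our pieces with a Poisson collection of intensity $n\Pi_y$, one
generation at a time and the single vertices last, keeping the common part of
the two intensities at each stage. The densities with respect to $\mu$ are
bounded, and their differences tend to zero uniformly in $w$, in probability.
Each unmatched vertex has a bounded mean number of descendants. So the expected
number of unmatched vertices is $o(n)$. They all have weight at most $K_r$, and
the vertices of weight above $K_r$ are independent of the construction. Hence
the expected number of edges at unmatched vertices is $o(n)$ too. Use the same
edges and couplings between matched vertices. Then \eqref{basic} gives
$\E|\cF(H^-+y\Phi)-F_n(\Pi_y)|=o(n)$, and \eqref{pieces} follows from
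Lemma~\ref{lem:interp}.

\emph{Step} 3. We claim that
\begin{equation}\label{second}
p(\Pi_s)+p(\Pi_{-s})-2p(\Pi_0)\le2\delta s\,\omega(s),
\end{equation}
where $\omega(s)=\beta s/2$ if $\beta<\infty$, and
$\omega(s)=4^R\sup_z\Prob(|J-z|\le2s)$ if $\beta=\infty$. In both cases
$\omega(s)\to0$ as $s\to0$.

The system with intensity $n(\Pi_s+\Pi_{-s})/2$ is obtained from that with
intensity $n\Pi_0$ by adding a term $\pm s\phi$ for each tree, with independent
uniform signs. The mean number of trees is at most $\delta n$. By
Lemma~\ref{lem:interp}, it suffices to show that, when these terms are added
one at a time, each raises the expected free energy by at most $s\omega(s)$.

If $\beta<\infty$, Jensen's inequality for the average over the sign bounds the
increase by $\beta^{-1}\log\cosh(\beta s)\le\beta s^2/2$. If $\beta=\infty$,
condition on everything except the current sign and the couplings of the
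selected edges of the current tree. For each vector $\xi$ of cut indicators on
these edges, the maximum of the current Hamiltonian given $\xi$ has the form
$h(\xi)+\sum_eJ_e\xi_e$, where $h$ does not depend on these couplings. With
probability at least $1-\omega(s)$, no two of these values are within $2s$ of
each other. The optimal $\xi$ is then unchanged by either sign, so the increase
averages to zero. In the remaining case it is at most $s$. This proves
\eqref{second}.

\emph{Step} 4. With $H=H_{\cG_n}$, \eqref{basic} gives
\[
\cF(H)-\cF(H-s\Phi)\le s\langle\Phi\rangle_{\cG_n}\le\cF(H+s\Phi)-\cF(H).
\]
Let $X_n$ be the average in the statement of the lemma. The marks are
independent of $\cG_n$, so the sum of
$\langle\phi(\cG_n,o,\sigma)\rangle_{\cG_n}$ over marked $o$ equals
$\delta nX_n+O(\sqrt n)$ in $L^1$. Put $c=(p(\Pi_s)-p(\Pi_0))/(s\delta)$. By
\eqref{edit}, \eqref{pieces} and \eqref{second},
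\[
\limsup_{n\to\infty}\E|X_n-c|\le2\omega(s)+C\varepsilon/s .
\]
The constant $c$ does not depend on the admissible sequence. Take
$\varepsilon=s^2$ and let $s\to0$. The corresponding constants form a Cauchy
family, and their limit is the required $a(\phi)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
Call a sequence of functions $\Theta_n=\Theta_n(\cG_n)\in[1,3]$ a \emph{tilt} if
deleting any ordinary vertex $v$ changes $\Theta_n$ by at most
$\varepsilon_n(w_v+\sum_{e\ni v}|J_e|)$, for some deterministic
$\varepsilon_n\to0$. Write $\widetilde\E X=\E[\Theta_nX]/\E\Theta_n$, and
$\widetilde\Prob$ for the corresponding probability. A limit is called
\emph{universal} if it is the same for all admissible sequences and all tilts.
We ignore the event that $G_n^\circ$ is empty, which has probability $e^{-n}$.

Form $\cG_n^k$ by attaching a new free vertex $v$ to $\cG_n$ with exactly $k$
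edges. Their other endpoints are drawn independently from $\cG_n$ with
probabilities proportional to the weights. Draw one more vertex $u$ of $\cG_n$
in the same way. Form $\cG_n^{k,\ell}$ from $\cG_n^k$ by joining $v$ to $u$
with a new path of $\ell$ edges, with fresh couplings $J_1,\dots,J_\ell$. Note
that $\cG_n^{k,1}$ is a copy of $\cG_n^{k+1}$.

\emph{Step} 1. Fix $k\ge0$ and $\ell\ge1$, with $\ell=1$ if $\beta=\infty$. We
show that, for every measurable $\chi:\mathbb R^\ell\to[-1,1]$,
\begin{equation}\label{probe}
\widetilde\E\bigl[\chi(J_1,\dots,J_\ell)\,
\langle\ind_{\{\sigma_v\ne\sigma_u\}}\rangle_{\cG_n^{k,\ell}}\bigr]
\quad\text{has a universal limit.}
\end{equation}
Fix $K$ with $\mu((0,K])>0$. A \emph{chain} is a path
$v_0,e_1,v_1,\dots,e_\ell,v_\ell$ with distinct vertices, in which $v_0$ has
degree $k+1$, the vertices $v_1,\dots,v_{\ell-1}$ have degree two, and
$v_0,\dots,v_{\ell-1}$ have weights at most $K$. At most $k+1$ chains start at
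any vertex. Hence
\[
\phi(G,o,\sigma)=\frac1{k+1}\sum_{\text{chains with }v_0=o}
\chi(J_{e_1},\dots,J_{e_\ell})\,\ind_{\{\sigma_{v_0}\ne\sigma_{v_\ell}\}}
\]
is a local function of radius $\ell$. By Lemma~\ref{lem:local},
\begin{equation}\label{tilted}
\E\Bigl[\Theta_n\,\frac1n\sum_{o\ \mathrm{ordinary}}
\langle\phi(\cG_n,o,\sigma)\rangle_{\cG_n}\Bigr]=a(\phi)\,\E\Theta_n+o(1).
\end{equation}

An edge belongs to at most $2\ell$ chains, so the chains with an extra vertex
among $v_1,\dots,v_{\ell-1}$ contribute $o(1)$ to the left-hand side. To the
other chains we apply the multivariate Mecke formula. It replaces the sum over
$v_0,\dots,v_{\ell-1}$ by $n^\ell$ times an integral with respect to
$\mu^{\otimes\ell}$ over the weights $\mathbf x\in(0,K]^\ell$ of $\ell$ ordinary
vertices added to $\cG_n$.

For $\ell\ge2$, these vertices begin a chain exactly when the following event
occurs. Consecutive ones are joined by one edge and there are no other edges
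among them. Moreover, $v_0$ sends $k$ edges to $\cG_n$, $v_{\ell-1}$ sends one,
and the others send none. For $\ell=1$ the event is that $v_0$ sends $k+1$
edges to $\cG_n$, each of which is then a chain. Given $\cG_n$, the event has
probability
\[
n^{1-\ell}\,c\bigl(\mathbf x,L(\cG_n)/n\bigr)\,(1+O(1/n)),
\]
where $c$ is $\prod_{j=1}^{\ell-1}x_{j-1}x_j$ times a product of Poisson
probabilities. Thus $c$ is bounded and continuous, and $c(\mathbf x,m)>0$. Given
$\cG_n$ and the event, the enlarged system is distributed as $\cG_n^{k,\ell}$.
Its tilt differs from $\Theta_n(\cG_n)$ by $O(\varepsilon_n)$ in mean. By
bounded convergence we may replace $L(\cG_n)/n$ by $m$. The left-hand side of
\eqref{tilted} is therefore
\[
c_{k,\ell}\,\E\bigl[\Theta_n\,\chi(J_1,\dots,J_\ell)\,
\langle\ind_{\{\sigma_v\ne\sigma_u\}}\rangle_{\cG_n^{k,\ell}}\bigr]+o(1),
\]
with $c_{k,\ell}>0$ depending only on $k,\ell,K$ and $\mu$. This proves
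\eqref{probe}.

\emph{Step} 2. We deduce that $\widetilde\E[F(\cG_n^{k,1})-F(\cG_n^k)]$ has a
universal limit.

Suppose first that $\beta<\infty$, and put
$Y_n=\langle\ind_{\{\sigma_v\ne\sigma_u\}}\rangle_{\cG_n^k}\in[0,1]$. As a
function of two spins $a,b$, the factor $e^{\beta y\ind_{\{a\ne b\}}}$ is
proportional to
\[
1+\tau(y)(q\ind_{\{a=b\}}-1),\qquad
\tau(y)=\frac{1-e^{\beta y}}{1+(q-1)e^{\beta y}} .
\]
By Assumption~\ref{hyp}(ii), $|\tau(y)|<1/(q-1)$ on the support of $J$.
Averaging over the inner spins of the path gives a factor of the same form,
with parameter $t=\prod_j\tau(J_j)$. Consequently
\[
\langle\ind_{\{\sigma_v\ne\sigma_u\}}\rangle_{\cG_n^{k,\ell}}
=\frac{(1-t)\,Y_n}{1+t(q-1-qY_n)} .
\]
For a probability measure $\nu$ on $[0,1]$, the function
\[
h_\nu(t)=\int\frac{z}{1+t(q-1-qz)}\,\nu(\dd z)
\]
is analytic in $|t|<1/(q-1)$. Let $\nu,\nu'$ be subsequential limits of the law
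of $Y_n$ under $\widetilde\Prob$, possibly for different admissible sequences
and tilts. The path couplings are independent of $Y_n$, whose law does not
depend on $\ell$. Since $\chi$ is arbitrary, \eqref{probe} shows that $h_\nu$
and $h_{\nu'}$ agree almost surely at $\prod_{j\le\ell}\tau(J_j)$, for every
$\ell$. By continuity they agree at $\tau(y)^\ell$, where $y\ne0$ is any point
of the support of $J$. These points are nonzero and tend to $0$, so
$h_\nu=h_{\nu'}$. Comparing Taylor coefficients shows that $\nu$ and $\nu'$ have
the same moments. So the law of $Y_n$ has a universal limit. The claim follows,
because
\[
F(\cG_n^{k,1})-F(\cG_n^k)=\beta^{-1}\log\{1+Y_n(e^{\beta J_1}-1)\}
\]
is continuous in $Y_n$ and bounded in absolute value by $|J_1|$.

Now let $\beta=\infty$, and put
$\Delta_n=\max_{\sigma_v\ne\sigma_u}H_{\cG_n^k}
-\max_{\sigma_v=\sigma_u}H_{\cG_n^k}$.
This is finite because $v$ is free. Since $J_1$ has no atoms, almost surely
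\[
\langle\ind_{\{\sigma_v\ne\sigma_u\}}\rangle_{\cG_n^{k,1}}
=\ind_{\{\Delta_n+J_1>0\}},\qquad
F(\cG_n^{k,1})-F(\cG_n^k)=\int_0^{J_1}\ind_{\{\Delta_n+y>0\}}\,\dd y .
\]
The functions $h_n(y)=\widetilde\Prob(\Delta_n+y>0)$ are monotone, so every
subsequence has a pointwise convergent subsequence. By \eqref{probe}, any two
limit functions agree almost everywhere for the law of $J$, and hence on a
dense subset of its support. The support is an interval, so by monotonicity
they agree Lebesgue almost everywhere on it. As this interval contains $0$,
dominated convergence shows that $\E\int_0^Jh_n(y)\,\dd y$ has a universal
limit.

\emph{Step} 3. Since $F(\cG_n^0)=F(\cG_n)$, Step~2 shows that
$\widetilde\E[F(\cG_n^k)-F(\cG_n)]$ has a universal limit $\psi_k$. These
expectations are bounded in absolute value by $k\E|J|$. An added vertex of
weight $x$ has a Poisson number of edges with mean $xL(\cG_n)/n$. Replacing this
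mean by $xm$ changes $o(1)$ edges in expectation. Hence, for every admissible
sequence and every tilt,
\begin{equation}\label{one}
\E\bigl[\Theta_n\{F(\cG_n\oplus x)-F(\cG_n)-\psi(x)\}\bigr]\to0,
\qquad\psi(x):=\sum_{k\ge0}e^{-mx}\frac{(mx)^k}{k!}\,\psi_k .
\end{equation}

Put $Z_n=N^{-1}\{F(\cG_n\oplus x^N)-F(\cG_n)\}-\psi(x)$ and
$\zeta_n=\E[Z_n\mid\cG_n]$. By \eqref{poincare} applied to the new edges,
$\E|Z_n-\zeta_n|=O(N^{-1/2})$. Deleting an ordinary vertex $v$ of $\cG_n$
changes $\zeta_n$ by at most
\[
\frac2N\sum_{e\ni v}|J_e|+\frac{xw_v}{n}\,\E|J| .
\]
Let $g(y)=\max(-1,\min(1,y))$. For any integers $0\le i_n<N$, the sequence
$\cG_n\oplus x^{i_n}$ is admissible, and $2+g(\zeta_n)$ is a tilt for it. So is
the constant $2$. Subtracting the two instances of \eqref{one} gives
\[
\max_{0\le i<N}\Bigl|\E\bigl[g(\zeta_n)
\{F(\cG_n\oplus x^{i+1})-F(\cG_n\oplus x^i)-\psi(x)\}\bigr]\Bigr|\to0 .
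\]
Averaging over $i$, we obtain $\E[g(\zeta_n)\zeta_n]\to0$. Since
$g(y)y=\min(y^2,|y|)$, this implies $\E|\zeta_n|\to0$. Hence $\E|Z_n|\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hub}]
Write $G=G_n^\circ$. In this proof, error terms attached to random variables
are understood in $L^1$. For $z\in[0,\infty)^q$, let $|z|=\sum_az_a$. Let $G[z]$
be $G$ with $q$ vertices added, the $a$th having weight $z_a$ and being frozen
to the spin $a$. Define the random function
\[
\Gamma(z)=\E\bigl[F(G[z])\mid G\bigr].
\]
On $\{|z|\le qM\}$ it is Lipschitz for the $\ell^1$ norm, with constant at most
$C(L(G)+qM)/n$. For deterministic $z$ in this set, \eqref{poincare} gives
\begin{equation}\label{frozen}
F(G[z])=\Gamma(z)+O(\sqrt M).
\end{equation}

\emph{Step} 1. We show that $\gamma$ exists and that, for every deterministic
$z=z_n$ with $|z|\le M$,
\begin{equation}\label{dp}
\max_{|z'|=M}\Gamma(z+z')=\Gamma(z)+\gamma M+o(M),
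\end{equation}
where $z'$ ranges over $[0,\infty)^q$.

Fix $x\ge1$, and put $N=\lfloor M/x\rfloor$ and $G'=G[z]\oplus x^N$. The
sequence $G[z]$ is admissible. So Lemma~\ref{lem:batch} and \eqref{frozen} give
\begin{equation}\label{split}
F(G')=\Gamma(z)+M\psi(x)/x+o(M).
\end{equation}
For $c\in\{1,\dots,q\}^N$, let $F_c$ be the free energy of $G'$ with its $N$ new
vertices frozen according to $c$. Then
\begin{equation}\label{maxc}
\max_cF_c-\beta^{-1}N\log q\le F(G')\le\max_cF_c .
\end{equation}
Vertices frozen to the same spin can be merged, by superposition of their
Poisson edges. Hence $\E[F_c\mid G]=\Gamma(z+z^c)$, where
$z^c_a=x\,\#\{i:c_i=a\}$. The set of vectors $z^c$ is within Hausdorff distance
$Cx$ of the simplex $\{|z'|=M\}$. Therefore
\begin{equation}\label{net}
\max_c\E[F_c\mid G]=\max_{|z'|=M}\Gamma(z+z')+o(M).
\end{equation}

We next bound $F_c-\E[F_c\mid G]$ uniformly in $c$. Given $G$, the edges of $G'$
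outside $G$ form a Poisson process, and their expected number is at most $CM$.
Put $b=x^{1/4}$ and discard those with $|J_e|>b$. This changes every $F_c$ by at
most the sum of the discarded $|J_e|$, which has mean at most $CM/b$. Let $U$ be
the number of edges kept. Given $G$ and $U$, they are i.i.d., and replacing one
changes $F_c$ by at most $2b$. By the bounded differences inequality, each $F_c$
is then sub-Gaussian with variance factor $Ub^2$. The maximum of the $q^N$
absolute deviations thus has conditional mean at most $b\sqrt{2U\log(2q^N)}$;
see Boucheron, Lugosi and Massart \cite{BLM}, Sections 2.5 and 6.1. Finally,
$\E[F_c\mid G,U]$ is $b$-Lipschitz in $U$ for each $c$, so removing the
conditioning on $U$ costs $O(b\sqrt M)$ uniformly in $c$. Altogether,
\begin{equation}\label{union}
\E\max_c\bigl|F_c-\E[F_c\mid G]\bigr|
\le CM\Bigl(\frac1b+\frac b{\sqrt x}\Bigr)+o(M)\le CMx^{-1/4}+o(M).
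\end{equation}
Combining \eqref{split}--\eqref{union}, we get
\[
\limsup_{n\to\infty}\E\Bigl|
\frac{\max_{|z'|=M}\Gamma(z+z')-\Gamma(z)}M-\frac{\psi(x)}x\Bigr|
\le Cx^{-1/4}.
\]
The first ratio does not depend on $x$. Hence $\psi(x)/x$ has a finite limit
$\gamma$, and \eqref{dp} holds.

\emph{Step} 2. Let $e_1,\dots,e_q$ be the coordinate vectors. Every $z$ with
$|z|=qM$ has a coordinate of size at least $M$. Therefore
\[
\max_{|z|=qM}\Gamma(z)
=\max_{1\le a\le q}\ \max_{|z'|=(q-1)M}\Gamma(Me_a+z').
\]
Apply \eqref{dp} to the left-hand side with $qM$ in place of $M$, and to each
inner maximum with $(q-1)M$ in place of $M$. This yields
\[
\Gamma(0)+q\gamma M=\max_a\Gamma(Me_a)+(q-1)\gamma M+o(M).
\]
As in \eqref{maxc}, $F(G\oplus M)$ is within $\beta^{-1}\log q$ of the largest
of the $q$ free energies obtained by freezing the added vertex. By
\eqref{frozen}, it thus equals $\max_a\Gamma(Me_a)+O(\sqrt M)$. Since
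$\Gamma(0)=F(G)$, we obtain \eqref{hub}.

\emph{Step} 3. Call an edge of the added vertex \emph{pendant} if its other
endpoint has degree one in $G\oplus M$. By the Mecke formula, the expected
number of pendant edges is
\[
M\int w\,e^{-wM/n}\,\E\bigl[e^{-wL(G)/n}\bigr]\,\mu(\dd w)
\sim M\,\E[We^{-mW}].
\]
Insert the other edges of the added vertex first. Before they are inserted, its
spin is uniform and independent of the rest under the Gibbs measure. So by
\eqref{basic} they raise the free energy by at least $(1-1/q)\sum_eJ_e$. Each
pendant edge then adds exactly $f_\beta(J_e)$. The expected total number of
edges at the added vertex is $mM$. Taking expectations gives the first
inequality in \eqref{positive}. The second holds because $\E J\ge0$ and
$f_\beta(y)>(1-1/q)y$ for $y\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Build $G_n$ and $G_n^\circ$ from one sequence of weights, using the first $n$
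and the first $N$ of them, where $N$ is an independent Poisson variable with
mean $n$. Use the same edges and couplings between common vertices. The expected
number of edges present in only one graph is at most
$m^2\E[|N-n|\max(N,n)]/n=O(\sqrt n)$. The total weights also differ by
$O(\sqrt n)$ in $L^1$.

Let $\cW$ be the Poisson process of weights of $G_n^\circ$, let
$L=L(G_n^\circ)$, and put
\[
S=\E[F(G_n^\circ)\mid\cW]-\gamma L .
\]
By \eqref{poincare}, $\Var(F(G_n^\circ)\mid\cW)\le CL^2/n$. It follows that
\[
\E\Bigl|F_n-\gamma\sum_{i=1}^nW_i-S\Bigr|=O(\sqrt n)=o(a_n).
\]
So it suffices to prove that $\E|S-\E S|=o(a_n)$.

Adding a point $x$ to $\cW$ changes $S$ by
\[
D_xS=\E\bigl[F(G_n^\circ\oplus x)-F(G_n^\circ)-\gamma x\mid\cW\bigr],
\qquad|D_xS|\le Cx(1+L/n).
\]
Fix $\varepsilon>0$. Since \eqref{hub} holds for every sequence $M\to\infty$
with $M=o(n)$, there exist $K<\infty$ and $\theta>0$ such that, for all large
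$n$,
\begin{equation}\label{small}
\E|D_xS|\le\varepsilon x\qquad\text{for }K\le x\le\theta n .
\end{equation}

Let $\cW'$ be the restriction of $\cW$ to $(0,a_n]$, let $L'$ be the sum of its
points, and put $S'=\E[S\mid\cW']$. Apply the second bound in \eqref{poincare}
to the points above $a_n$, conditionally on $\cW'$. By \eqref{small} and
\eqref{tails},
\begin{equation}\label{large}
\E|S-S'|\le2\varepsilon n\E[W;W>a_n]+Cn\E[W;W>\theta n]
\le(C\varepsilon+o(1))\,a_n .
\end{equation}

For $x\le a_n$ we have $D_xS'=\E[D_xS\mid\cW']$. Hence
$|D_xS'|\le Cx(1+|L'/n-m|)$, and $\E|D_xS'|\le\varepsilon x$ if also $x\ge K$.
By \eqref{tails}, $\Var L'=O(a_n^2)=o(n^2)$, so $L'/n\to m$ in $L^2$. It follows
that $\E(D_xS')^2\le Cx^2$ for all $x\le a_n$. Moreover, uniformly in
$K\le x\le a_n$,
\[
\E(D_xS')^2\le Cx\,\E|D_xS'|+Cx\,\E\bigl[|D_xS'|\,|L'/n-m|\bigr]
\le(C\varepsilon+o(1))\,x^2 .
\]
The first bound in \eqref{poincare} now gives
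\[
\Var S'\le CK^2n+(C\varepsilon+o(1))\,n\E[W^2;W\le a_n]
\le(C\varepsilon+o(1))\,a_n^2 .
\]
Together with \eqref{large}, this shows that
$\limsup_na_n^{-1}\E|S-\E S|\le C(\varepsilon+\sqrt\varepsilon)$. Letting
$\varepsilon\to0$ proves \eqref{main}. The weak convergence follows from
\eqref{gclt}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A Poisson variable with mean $y$ and a Bernoulli variable with mean $\pi(y)$ can
be coupled so that their mean absolute difference is at most
$C\min(y,y^2)\le Cy^p$, for any $p\in(1,\alpha)$. So $G_n$ and $\widehat G_n$ can
be coupled to differ in $O(n^{2-p})$ edges in expectation. This is $o(a_n)$ for
$p$ close to $\alpha$. Hence \eqref{main} holds for $\widehat F_n$.

Given the weights, the number of edges of $G_n$ is Poisson with mean
$\lambda_n=n^{-1}\sum_{i<j}W_iW_j$, so it equals $\lambda_n+O(\sqrt n)$ in $L^1$.
With $X_i=W_i-m$,
\[
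\lambda_n-\E\lambda_n=m\Bigl(1-\frac1n\Bigr)\sum_iX_i
+\frac1{2n}\Bigl\{\Bigl(\sum_iX_i\Bigr)^2-\sum_iX_i^2\Bigr\}.
\]
By \eqref{gclt} and \eqref{tails}, the last term is $O_P(a_n^2/n)=o_P(a_n)$.
Thus $\widehat E_n-\E\widehat E_n=m\sum_iX_i+o_P(a_n)$, and the joint
convergence follows from \eqref{gclt}.
\end{proof}

\end{document}
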